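\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\ebs}{\textsc{LS-Boost}$(\varepsilon)$}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bls}{\hat\beta_{\mathrm{LS}}}
\newcommand{\lp}{\lambda_{\mathrm{pmin}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Sharp Convergence Exponent of Least Squares Boosting\\ via Positive Definite Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freund, Grigas and Mazumder bounded the training error and the $\ell_1$ norm of the coefficients of least squares boosting, \ebs, on an arbitrary dataset. We improve both bounds by polynomial factors whose exponents are best possible for every learning rate $\eps\in(0,1]$. If some least squares solution has bounded $\ell_1$ norm, then after $k$ iterations the excess residual sum of squares is $O(k^{-\theta(\eps)})$ and the coefficients have $\ell_1$ norm $O(k^{(1-\theta(\eps))/2})$, regardless of dimension and conditioning. The exponent $\theta(\eps)$ is given by an extremal problem for positive definite functions on the real line. We prove that its limit as $\eps\to0$ lies between $0.689$ and $0.694$. The best exponent previously known was $0.611$. The results hold for matching pursuit with shrinkage in any Hilbert space, where they answer a question of Klusowski and Siegel.
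\end{abstract}

\section{Introduction}

Boosting fits a regression model through many small greedy corrections, and the number of corrections determines both the quality of the fit and the size of the coefficients. We study the worst case of these two quantities in linear regression. The data are a model matrix $\bX=[\bX_1,\dots,\bX_p]\in\R^{n\times p}$, whose columns are centered and have unit $\ell_2$ norm, and a centered response $\by\in\R^n$. The loss is $L_n(\beta):=\frac1{2n}\|\by-\bX\beta\|_2^2$. Its minimum is $L_n^*$, and $\bls$ denotes any minimizer.

\paragraph{Least Squares Boosting}
The following method is due to Friedman \cite{Fr}. In approximation theory it is called matching pursuit \cite{MZ}, or the pure greedy algorithm, with shrinkage $\eps$.

\begin{center}{\bf Algorithm:} \ebs\end{center}
Choose $\eps\in(0,1]$, and start from $\hat r^0=\by$ and $\hat\beta^0=0$. For $k=0,1,\dots$:
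\begin{enumerate}
\item[\bf 1.] Select $j_k$ maximizing $|\bX_j^T\hat r^k|$ over $j$, and put $u_k:=\bX_{j_k}^T\hat r^k$.
\item[\bf 2.] Set $\hat r^{k+1}:=\hat r^k-\eps u_k\bX_{j_k}$ and $\hat\beta^{k+1}:=\hat\beta^k+\eps u_ke_{j_k}$.
\end{enumerate}

\paragraph{Linear Convergence}
Let $\lp$ be the smallest positive eigenvalue of $\bX^T\bX$, and let $\kappa:=p/\lp$. Theorem 2.1 of Freund, Grigas and Mazumder \cite{FGM} gives, among other bounds,
\begin{equation}\label{fgm}
L_n(\hat\beta^k)-L_n^*\le\frac{\|\bX\bls\|_2^2}{2n}\Big(1-\frac{\eps(2-\eps)}{4\kappa}\Big)^k,
\qquad
\|\hat\beta^k\|_1\le\|\bX\bls\|_2\sqrt{\frac{\eps k}{2-\eps}} .
\end{equation}
Sharper geometric constants can replace $4\kappa$; see \cite{MZ,LM}. All such rates degenerate as the features become collinear. In \eqref{fgm}, the error bound remains of the order of the initial error for the first $\kappa/\eps$ iterations.

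\paragraph{Dimension-Free Guarantees}
A second line of work assumes only that $\|\bls\|_1$ is bounded, and proves $\|\bX\hat\beta^k-\bX\bls\|_2^2=O(k^{-\theta})$. (That literature usually reports $\theta/2$, the exponent of the unsquared error.) For $\eps=1$, DeVore and Temlyakov \cite{DT} obtained $\theta=1/3$. This was improved by Konyagin and Temlyakov \cite{KT}, and then by Sil'nichenko \cite{Si} to $0.365\ldots$. Using shrinkage, Nelson and Temlyakov \cite{NT} reached $4/7$. The best exponent known for general $\eps$ comes from Sil'nichenko's method and is recorded in \cite{KS}:
\begin{equation}\label{sil}
\theta_{\rm S}(\eps):=\frac g{2+g},\quad\text{where $g>1$ solves}\quad
(1+g)^{\frac1{2+g}}\Big(1+\frac1{1+g}\Big)=1+\frac{2-\eps}g .
\end{equation}
It tends to approximately $0.611$ as $\eps\to0$. Bounds that also scale with the initial error, as \eqref{fgm} does, are known with the smaller exponent $(2-\eps)/(4-\eps)$ \cite{Te,ST}.

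Building on the construction of Livshitz \cite{Li}, Klusowski and Siegel \cite{KS} proved that $\theta_{\rm S}(1)$ is optimal. They remark that their method extends to $\eps$ near $1$, and they pose the rate as $\eps\to0$ as an open problem. Small learning rates are the ones commonly used in boosting.

\paragraph{Contributions}
\begin{enumerate}
\item We prove guarantees that improve \eqref{fgm} by polynomial factors governed by one exponent $\theta(\eps)$ (Theorem \ref{upper}).
\item We show that $\theta(\eps)$ is optimal for every $\eps\in(0,1]$, both for the training error and for the $\ell_1$ norm (Theorem \ref{lower}).
\item We show that \eqref{sil} is not optimal for small learning rates. For example, $\theta(0.01)\ge2/3$, whereas $\theta_{\rm S}(0.01)\approx0.609$. We also locate $\lim_{\eps\to0}\theta(\eps)$ in $(0.689,0.694)$ (Theorem \ref{values}).
\end{enumerate}

\paragraph{Organization of the Paper}
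Section \ref{s2} defines the exponent and states the guarantees and their sharpness. Section \ref{s3} estimates the exponent. The proofs are in Appendix \ref{app}.

\subsection*{Notation}
We assume $\bX\bls\ne0$. Let $\delta$ be the smallest $\ell_1$ norm of a least squares solution, and set $\nu:=\delta^2/\|\bX\bls\|_2^2$. Then $1\le\nu\le\kappa$. We write $x_+:=\max\{x,0\}$, and $x_k\sim y_k$ if $x_k/y_k\to1$. By Bochner's theorem, a continuous even function $\rho:\R\to\R$ with $\rho(0)=1$ is positive definite exactly when $\rho(u)=\int\cos(\omega u)\,d\mu(\omega)$ for some probability measure $\mu$.

\section{\ebs: Sharp Computational Guarantees and their Implications}\label{s2}

\paragraph{Roadmap} We introduce an extremal problem that does not involve the data. We then state upper and lower bounds for \ebs\ in terms of its value, and compare them with \eqref{fgm}.

\subsection{Computational Guarantees and Intuition}

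For $h>0$, let $\mathcal P_h$ be the set of even, locally Lipschitz, positive definite functions $\rho:\R\to\R$ such that $\rho(0)=1$ and $e^{hu}\rho(u)\to0$ as $u\to+\infty$. Define
\begin{equation}\label{Lambda}
c_h(\rho):=\operatorname*{ess\,sup}_{u\in\R}\ e^{-(h+1)u}\,|h\rho(u)-\rho'(u)|,
\qquad
\Lambda(h):=\inf_{\rho\in\mathcal P_h}c_h(\rho).
\end{equation}
The function $e^{-(h+1)|u|}$ shows that $\Lambda(h)$ is finite. For $\eps\in(0,1]$, set
\begin{equation}\label{theta}
h(\eps):=\sup\{h>0:\ (2-\eps)\Lambda(h)\ge2h\},
\qquad
\theta(\eps):=\frac{h(\eps)}{1+h(\eps)} .
\end{equation}
Both are nonincreasing in $\eps$. We will see that $1/2\le h(\eps)<2.267$.

\begin{theorem}\label{upper}{\bf (Convergence Properties of \ebs)}
Let $0<\eps\le\eta\le1$, $h:=h(\eta)$ and $\theta:=\theta(\eta)$. Define
\[
D_k:=1+\frac{\min\{\eps k,\kappa\}}\nu,\qquad
\gamma:=1-\frac{\eps(2-\eps)}\kappa,\qquad
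E_k:=D_k^{-\theta}\,\gamma^{(k-\lceil\kappa/\eps\rceil)_+}.
\]
There is a constant $C$, depending only on $\eta$, such that the following hold for every dataset, every way of breaking ties, and all $k\ge0$:
\begin{itemize}
\item[(i)] (training error): $L_n(\hat\beta^k)-L_n^*\le\frac C{2n}\|\bX\bls\|_2^2\,E_k$
\item[(ii)] (regression coefficients): some least squares solution $\bls^k$ satisfies
\[\|\hat\beta^k-\bls^k\|_2\le\|\bX\bls\|_2\sqrt{CE_k/\lp}\]
\item[(iii)] (predictions): $\|\bX\hat\beta^k-\bX\bls\|_2\le\|\bX\bls\|_2\sqrt{CE_k}$
\item[(iv)] ($\ell_1$-shrinkage): $\|\hat\beta^k\|_1\le C\delta\,D_k^{(1-\theta)/2}$
\item[(v)] (fidelity versus shrinkage): $L_n(\hat\beta^k)-L_n^*\le\frac C{2n}\|\bX\bls\|_2^2\,\big(1+\|\hat\beta^k\|_1/\delta\big)^{-2h}$.
\end{itemize}
Parts (i)--(iii) also hold with $(1+\eps k/\nu)^{-\theta}$ in place of $E_k$.
\end{theorem}

Taking $\eta=\eps$ gives the best exponent. Keeping $\eta$ fixed gives bounds that are uniform as $\eps\to0$.

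\begin{theorem}\label{lower}{\bf (Optimality of the Exponent)}
Let $\eps\in(0,1]$ and $\theta(\eps)<\theta'<1$. There is a constant $C'$ with the following property. For every $k\ge1$ there is a dataset with $n=k+3$, $p=k+2$, $\|\bX\bls\|_2=1$ and $\delta\le C'$, on which the first $k$ iterations of \ebs\ have no ties and satisfy:
\begin{itemize}
\item[(i)] (training error): $2n\,(L_n(\hat\beta^k)-L_n^*)\ge k^{-\theta'}/C'$
\item[(ii)] ($\ell_1$-shrinkage): $\|\hat\beta^k\|_1\ge k^{(1-\theta')/2}/C'$.
\end{itemize}
\end{theorem}

Thus, for $\eta=\eps$, none of the polynomial exponents in parts {\em (i), (iii), (iv)} and {\em (v)} of Theorem \ref{upper} can be improved.

\paragraph{Some Intuition Behind the Theorems}
Parametrize the prediction error $z(t)$ by the $\ell_1$ length $t$ of the coefficient path, a variable that goes back to \cite{DT}. The greedy rule says that no direction used at another time $s$ is more correlated with $z(t)$ than the current direction. In this parametrization, the rule is essentially a system of \emph{linear} inequalities for the Gram kernel $\ip{z(t)}{z(s)}$, and the system is invariant under dilations of time. Averaging over dilations therefore turns a slow run into a kernel $(ts)^{-h}\rho(\log(s/t))$, and the inequalities become $c_h(\rho)\le2h/(2-\eps)$. Conversely, a function $\rho$ that satisfies this strictly can be discretized into a dataset.

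Sil'nichenko's argument already compares residuals at two times. Our gain comes from also using that the whole kernel is positive semidefinite. Treating a Gram matrix as the unknown of a worst-case problem is familiar from performance estimation \cite{DrT}.

\subsection{Interpreting the Computational Guarantees}

Up to a constant, part {\em (i)} of Theorem \ref{upper} is at most the first bound in \eqref{fgm} multiplied by $D_k^{-\theta}$. Guaranteed progress therefore begins after order $\nu/\eps$ iterations instead of $\kappa/\eps$. The number $\nu$ acts as an effective sparsity: for orthonormal features, it is at most the number of nonzero least squares coefficients.

The second bound in \eqref{fgm} has order $\delta(\eps k/\nu)^{1/2}$. Once $\eps k\ge\nu$, part {\em (iv)} lowers the exponent from $1/2$ to $(1-\theta)/2$, which is at most $1/6$ for $\eta\le0.01$.

These are improvements in order of magnitude. The constant $C$ produced by our proof is very large, so earlier bounds can be numerically smaller on a given dataset.

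The results extend to a dictionary $\mathcal D$ of unit vectors in a real Hilbert space. Let $\|f\|_{\mathcal A}$ be the gauge of the closed convex hull of $\pm\mathcal D$. Let $f_k$ be the residual of $f$ after $k$ steps of matching pursuit with shrinkage $\eps$, where as usual the greedy maxima are assumed to be attained.

\begin{corollary}\label{hilbert}{\bf (Matching Pursuit with Shrinkage)}
Let $\theta:=\theta(\eps)$. For every $\mathcal D$, every $f$ with $\|f\|_{\mathcal A}<\infty$, and all $k\ge1$,
\[
\|f_k\|\le C_\eps\,\|f\|^{1-\theta}\,\|f\|_{\mathcal A}^{\theta}\,k^{-\theta/2}.
\]
For each $\theta'>\theta$ there are $\mathcal D$ and $f$ with $\|f\|_{\mathcal A}<\infty$ and $\inf_{k\ge1}k^{\theta'/2}\|f_k\|>0$.
\end{corollary}

\section{The Exponent for Small Learning Rates}\label{s3}

\paragraph{Roadmap} We bound $\Lambda$ from below by a family of explicit formulas, and from above by one explicit function. The resulting bounds on $\theta(\eps)$ nearly meet as $\eps\to0$.

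\begin{proposition}\label{cert}
For all $h>0$ we have $\Lambda(h)\ge1$. Moreover, for every integer $N\ge2$ and every $\sigma>0$,
\begin{equation}\label{certeq}
\Lambda(h)\ge\frac{e^{h\sigma}-\frac\pi N\cot\frac\pi N}{e^{h\sigma}(e^\sigma-1)+S},
\qquad
S:=\sum_{m\ge1}\left[\frac{e^{-(h+1)(mN-1)\sigma}}{mN-1}-\frac{e^{-(h+1)(mN+1)\sigma}}{mN+1}\right].
\end{equation}
\end{proposition}

For $N=2$ the bound is $1/(e^\sigma-1+e^{-(2h+1)\sigma})$, and optimizing over $\sigma$ gives exactly \eqref{sil}. Hence $\theta(\eps)\ge\theta_{\rm S}(\eps)$ for all $\eps$. Larger values of $N$ do better when $\eps$ is small.

\begin{proposition}\label{bohman}
There is a number $h_1\in(2.266,2.267)$ with $\Lambda(h_1)\le h_1$.
\end{proposition}

\begin{theorem}\label{values}{\bf (Values of the Exponent)}
\begin{itemize}
\item[(i)] (fixed learning rates): $\theta(0.1)>0.618$, \ $\theta(0.01)\ge2/3$, \ and \ $\theta(0.001)>0.682$
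\item[(ii)] (vanishing learning rate): $0.689<\lim_{\eps\to0}\theta(\eps)<0.694$.
\end{itemize}
\end{theorem}

For comparison, the rounded values of $\theta_{\rm S}$ in these four cases are $0.590$, $0.609$, $0.611$ and $0.611$.

In the normalization of \cite{KS}, the optimal exponent as the shrinkage tends to zero lies between $0.3445$ and $0.347$. It exceeds the previous bound of $0.305$, and it stays well below the exponent $1/2$ of the orthogonal greedy algorithm \cite{DT}. Formula \eqref{theta} characterizes the limit exactly, but we do not have a closed form for it.

\appendix
\section{Technical Details}\label{app}

Throughout the appendix, $b:=h+1$, and $\|\cdot\|$ is the Euclidean or Hilbert norm.

\subsection{Additional Details for Section \ref{s2}}

\subsubsection{A Weighted Inequality for Closed Curves}

Let $\mathcal C$ be the convex hull of $\pm\bX_1,\dots,\pm\bX_p$.

\begin{proposition}\label{hardy}
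Let $z:[0,\infty)\to\R^n$ be Lipschitz, with $z(0)=0$, $z(t)=0$ for large $t$, and $z'(t)\in\mathcal C$ almost everywhere. Then for every $h>0$,
\[
\Lambda(h)\int_0^\infty t^{2h-1}\|z(t)\|^2\,dt\le\int_0^\infty t^{2h}\|\bX^Tz(t)\|_\infty\,dt .
\]
\end{proposition}

\begin{proof}
Assume $z\not\equiv0$, and put $R(v):=e^{hv}z(e^v)$. This function is Lipschitz on $\R$, vanishes for large $v$, and satisfies $\|R(v)\|\le e^{bv}$. Define
\[
Z:=\int_\R\|R(v)\|^2dv=\int_0^\infty t^{2h-1}\|z(t)\|^2dt,
\qquad
\rho(u):=\frac1Z\int_\R\ip{R(v)}{R(v+u)}\,dv .
\]
As an autocorrelation, $\rho$ is even and positive definite. It is Lipschitz, $\rho(0)=1$, and
\[
|\rho(u)|=|\rho(-u)|\le Z^{-1}e^{-bu}\int_\R\|R(v)\|e^{bv}dv .
\]
Hence $\rho\in\mathcal P_h$. Since $hR(v)-R'(v)=-e^{bv}z'(e^v)$ almost everywhere,
\[
|h\rho(u)-\rho'(u)|
=\frac{e^{bu}}Z\left|\int_\R e^{(2h+1)v}\ip{z(e^v)}{z'(e^{v+u})}\,dv\right|
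\le\frac{e^{bu}}Z\int_0^\infty t^{2h}\|\bX^Tz(t)\|_\infty\,dt .
\]
The claim follows from $\Lambda(h)\le c_h(\rho)$.
\end{proof}

\subsubsection{Training Error as a Function of Path Length}

Rescale $\by$ so that $\delta=1$. For a run of \ebs, write
\[
z^k:=\bX\bls-\bX\hat\beta^k,\qquad a_k:=\|z^k\|^2,\qquad q_k:=\|\bX^Tz^k\|_\infty,\qquad t_k:=1+\eps\sum_{i<k}q_i .
\]
The normal equations give $\bX^Tz^k=\bX^T\hat r^k$ and $a_k=2n(L_n(\hat\beta^k)-L_n^*)$. Thus $z^{k+1}=z^k-\eps q_kd_k$, where $d_k=\pm\bX_{j_k}$ and $\ip{z^k}{d_k}=q_k$. Also $a_0=1/\nu\le1$, $\|\hat\beta^k\|_1\le t_k-1$, and $z^k/t_k\in\mathcal C$. We obtain the standard relations
\begin{equation}\label{basic}
a_k-a_{k+1}=\eps(2-\eps)q_k^2,\qquad a_k\le t_kq_k,\qquad a_k/\kappa\le q_k^2\le a_k\le1 .
\end{equation}
For the lower bound on $q_k^2$, note that $z^k$ lies in the column space of $\bX$, so $pq_k^2\ge\|\bX^Tz^k\|^2\ge\lp a_k$. It follows that $a_{k+1}\le\gamma a_k$, that $(t_k)$ is bounded, and that $t_{k+1}\le t_k+1\le2t_k$.

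\begin{proposition}\label{length}
Suppose that $0<\eps\le\eta\le1$, $h\ge1/2$ and $(2-\eta)\Lambda(h)\ge2h$. Then for all $k$,
\[
t_k^{2h}a_k\le\bar Ma_0,\qquad\text{where }\ \bar M:=\big(8\cdot4^h(1+h^2)/\eta^2\big)^{2h}.
\]
\end{proposition}

\begin{proof}
Put $w_k:=t_k^{2h}$. Since $w_ka_k\to0$, the maximum $M:=\max_kw_ka_k/a_0\ge1$ is attained at some index $m$. Let $\ell$ be the first index with $q_\ell\le a_0$. For $k<\ell$ we have $a_k-a_{k+1}\ge\eps q_ka_0$, and summing gives $t_\ell\le2$. If $m\le\ell$, then $M\le4^h\le\bar M$. So assume $m>\ell$.

From iteration $m$ onward, replace the learning rate by a small $\xi>0$. For $k>m$, let $z^k,a_k,q_k,t_k,w_k$ refer to this modified run, so that $t_{k+1}=t_k+\xi q_k$ for $k\ge m$. As before, $z^k\to0$ and $t_k$ increases to a finite limit $t_\infty$.

Let $z(t)$ be the piecewise linear curve with $z(0)=0$, $z(t_k)=z^k$ for $k\ge\ell$, and $z(t)=0$ for $t\ge t_\infty$. It satisfies the hypotheses of Proposition \ref{hardy}. Write $a(t):=\|z(t)\|^2$ and $q(t):=\|\bX^Tz(t)\|_\infty$. That proposition and an integration by parts give
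\begin{equation}\label{J}
0\le\int_0^\infty t^{2h}\big[(2-\eta)q(t)+a'(t)\big]dt=J_1+J_2+J_3,
\end{equation}
where the three terms are the integrals over $[0,t_\ell]$, $[t_\ell,t_m]$ and $[t_m,\infty)$.

\emph{The first piece.} Here $z(t)=tz^\ell/t_\ell$, so
\[
J_1=\frac{t_\ell^{2h}\,[(2-\eta)q_\ell t_\ell+2a_\ell]}{2h+2}\le2\cdot4^ha_0 .
\]

\emph{A single step.} Consider $[t_k,t_{k+1}]$ with $k\ge\ell$, and let $\alpha\in\{\eps,\xi\}$ be the learning rate of that step. On this interval $q(t)$ is convex. Also $a(t)$ is nonincreasing, because $\alpha\le1$. Using $2q_kq_{k+1}\le q_k^2+q_{k+1}^2$, we get
\begin{equation}\label{step}
\int_{t_k}^{t_{k+1}}t^{2h}q(t)\,dt\le\alpha w_{k+1}\frac{3q_k^2+q_{k+1}^2}4,
\qquad
\int_{t_k}^{t_{k+1}}t^{2h}a'(t)\,dt\le-w_k(a_k-a_{k+1}).
\end{equation}

\emph{The second piece.} Summing the first bound in \eqref{step} and using $w_k\le w_{k+1}$ gives
\[
\int_{t_\ell}^{t_m}t^{2h}q(t)\,dt\le\eps\sum_{k=\ell}^{m-1}w_{k+1}q_k^2+\frac\eps4w_mq_m^2 .
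\]
Now $(2-\eta)\eps q_k^2\le a_k-a_{k+1}$ for $k<m$, and $w_mq_m^2\le Ma_0$. Therefore
\[
J_2\le\sum_{k=\ell}^{m-1}(w_{k+1}-w_k)(a_k-a_{k+1})+\frac{\eta(2-\eta)}4Ma_0 .
\]
By the mean value theorem and the definition of $M$,
\[
w_{k+1}-w_k\le2h(2t_k)^{2h-1}\le h4^h(Ma_0/a_k)^{1-1/(2h)} .
\]
Since $x^{1/(2h)-1}$ is nonincreasing,
\[
\sum_{k=\ell}^{m-1}a_k^{1/(2h)-1}(a_k-a_{k+1})\le\int_0^{a_0}x^{1/(2h)-1}dx=2h\,a_0^{1/(2h)} .
\]
Combining the last three displays,
\[
J_2\le2h^24^hM^{1-1/(2h)}a_0+\frac{\eta(2-\eta)}4Ma_0 .
\]

\emph{The third piece.} For $k\ge m$ we have $w_{k+1}\le(1+\xi)^{2h}w_k$ and $\xi q_k^2=(a_k-a_{k+1})/(2-\xi)$. Summing \eqref{step} in the same way gives
\[
J_3\le\left[\frac{(2-\eta)(1+\xi)^{2h}}{2-\xi}-1\right]\sum_{k\ge m}w_k(a_k-a_{k+1}).
\]
The sum is at least $w_ma_m=Ma_0$, and the bracket tends to $-\eta/2$ as $\xi\to0$.

Insert the three bounds into \eqref{J} and let $\xi\to0$. Since $\frac\eta2-\frac{\eta(2-\eta)}4=\frac{\eta^2}4$ and $M\ge1$,
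\[
\frac{\eta^2}4M\le2\cdot4^h(1+h^2)M^{1-1/(2h)} .
\]
This is the inequality $M\le\bar M$.
\end{proof}

\subsubsection{Proof of Theorem \ref{upper}}

First let $h$ be any number satisfying the hypotheses of Proposition \ref{length}, and put $\theta:=h/(h+1)$. The constants $C_1,C_2$ below depend only on $(h,\eta)$ and are continuous in $h$.

Put $x_k:=a_k/a_0$ and $\mu:=\eps a_0\bar M^{-1/h}$. Proposition \ref{length} gives $t_k^2\le(\bar M/x_k)^{1/h}$. By \eqref{basic}, $a_k-a_{k+1}\ge\eps a_k^2/t_k^2$, and so $x_{k+1}\le x_k(1-\mu x_k^{1/\theta})$. As long as $x_{k+1}>0$, this implies $x_{k+1}^{-1/\theta}\ge x_k^{-1/\theta}+\mu$. Hence
\begin{equation}\label{rate}
a_k\le a_0(1+\mu k)^{-\theta}\le\bar M^{1-\theta}a_0\,(1+\eps k/\nu)^{-\theta}\qquad\text{for all }k\ge0 .
\end{equation}
Let $\bar k:=\lceil\kappa/\eps\rceil$, so that $\kappa\le\eps\bar k\le2\kappa$. Use \eqref{rate} for $k\le\bar k$, and $a_k\le\gamma^{k-\bar k}a_{\bar k}$ for $k>\bar k$. This proves {\em (i)} and {\em (iii)}.

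For {\em (ii)}, take the least squares solution closest to $\hat\beta^k$. The difference is orthogonal to the null space of $\bX$, so its squared norm is at most $a_k/\lp$. The last sentence of the theorem follows directly from \eqref{rate}. Part {\em (v)} follows from Proposition \ref{length} and $t_k\ge1+\|\hat\beta^k\|_1$.

For {\em (iv)}, suppose that $t_k\ge2$, and let $j$ be the last index with $t_j\le t_k/2$. Then $t_j\ge t_{j+1}/2>t_k/4$. By the Cauchy--Schwarz inequality and \eqref{basic},
\[
t_k/2\le\eps\sum_{i=j}^{k-1}q_i\le\sqrt{\eps k\,a_j}\le\sqrt{\eps k\bar Ma_0}\;(4/t_k)^h .
\]
Since $1/(h+1)=1-\theta$, it follows that $t_k\le C_1(1+\eps k/\nu)^{(1-\theta)/2}$ for all $k$. This proves {\em (iv)} for $k\le\bar k$. For later steps with $q_i>0$, \eqref{basic} gives
\[
\eps q_i\le\frac{a_i-a_{i+1}}{q_i}\le2\sqrt\kappa\,(\sqrt{a_i}-\sqrt{a_{i+1}}).
\]
So for $k>\bar k$, \eqref{rate} yields $t_k-t_{\bar k}\le2\sqrt{\kappa a_{\bar k}}\le C_2(1+\kappa/\nu)^{(1-\theta)/2}$, which completes {\em (iv)}.

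It remains to reach $h=h(\eta)$. The value $h=1/2$ satisfies the hypotheses of Proposition \ref{length}, because $\Lambda\ge1$ by Proposition \ref{cert}. The supremum $h(\eta)$ is finite: this is shown in Appendix \ref{valuesproof}, which uses only \eqref{rate} from the present proof. Hence there are admissible values $h\ge1/2$ converging to $h(\eta)$, and all the bounds pass to the limit. \qed

\subsubsection{Proof of Theorem \ref{lower}}\label{construction}

We prove the conclusion, with $\theta'=h/(h+1)$, for every $h>0$ such that
\begin{equation}\label{strict}
\Lambda(h)<c:=\frac{2h}{2-\eps}.
\end{equation}
By \eqref{theta}, this covers every $h>h(\eps)$. As in \cite{Li,KS}, the example is asymptotically self-similar and brings in a new orthogonal direction at each step. Here that direction is removed again at the next step, which reduces the construction to one scalar recursion.

\emph{Step 1: a self-similar curve.} Choose $\rho\in\mathcal P_h$ with $c_h(\rho)<c$. Let $\chi$ be a smooth, even, positive definite probability density supported in $[-s,s]$. Then $(\rho*\chi)/(\rho*\chi)(0)$ lies in $\mathcal P_h$ for small $s$, and its value of $c_h$ is at most $e^{bs}c_h(\rho)/(\rho*\chi)(0)$. We may therefore assume that $\rho$ is smooth and that $c_1:=c_h(\rho)<c$.

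Since $\rho$ is positive definite, there are vectors $R(v)$ in a real Hilbert space with $\ip{R(v)}{R(v')}=\rho(v-v')$. Put $z(t):=t^{-h}R(\log t)$ and
\[
K(t,s):=\ip{z(t)}{z(s)}=(ts)^{-h}\rho(\log(s/t)).
\]
Then $\partial_sK(t,s)=-t^{-h}s^{-b}(h\rho-\rho')(\log(s/t))$. The decay condition in $\mathcal P_h$ gives $K(t,s)\to0$ as $s\to0$. Consequently, for all $s,t>0$,
\begin{equation}\label{K}
|\partial_sK(t,s)|\le c_1t^{-2h-1},\qquad|K(t,s)|\le c_1s\,t^{-2h-1}.
\end{equation}

\emph{Step 2: sampling.} For $k\ge1$, define
\[
s_k:=(2b\eps ck)^{1/(2b)},\qquad Q_k:=c\,s_k^{-2h-1},\qquad x^k:=z(s_k)-z(s_{k+1}).
\]
As $k\to\infty$, we have $s_{k+1}\sim s_k$, $Q_{k+1}\sim Q_k$ and $s_{k+1}-s_k\sim\eps Q_k$. Since $(h\rho-\rho')(0)=h=(1-\eps/2)c$, integrating $\partial_sK(s_k,s)$ over $[s_k,s_{k+1}]$ gives
\[
\ip{z(s_k)}{x^k}\sim\eps(1-\eps/2)Q_k^2 .
\]
Also $\|R(v)-R(v')\|^2=2-2\rho(v-v')=O(|v-v'|^2)$, so $\|x^k\|=O(s_k^{-b}Q_k)=o(Q_k)$. Therefore
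\begin{equation}\label{g}
g_k:=\eps\ip{z(s_k)}{x^k}-\|x^k\|^2\sim(2-\eps)\,\frac{\eps^2Q_k^2}2 .
\end{equation}

\emph{Step 3: an exact trajectory.} Fix a large integer $k_0$, and set
\[
v_{k_0}:=\eps^2Q_{k_0}^2/2,\qquad v_{k+1}:=g_k-(1-\eps)v_k\quad(k\ge k_0).
\]
Write $v_k=(1+\zeta_k)\eps^2Q_k^2/2$. Then $\zeta_{k_0}=0$, and \eqref{g} gives
\[
\zeta_{k+1}=-(1-\eps)(Q_k/Q_{k+1})^2\,\zeta_k+\omega_k,
\]
where $\omega_k\to0$ and $\omega_k$ does not depend on $k_0$. For large $k$, the coefficient of $\zeta_k$ has absolute value at most $1-\eps/2$. Hence $\sup_{k\ge k_0}|\zeta_k|\to0$ as $k_0\to\infty$. In particular, we may assume that every $v_k$ is positive.

Enlarge the space by orthonormal vectors $e_*,e_{k_0},e_{k_0+1},\dots$, all orthogonal to the curve. For $k\ge k_0$, define
\[
z^k:=z(s_k)+\sqrt{v_k}\,e_k,\qquad q_k:=\frac{\|z^k-z^{k+1}\|}\eps,\qquad d_k:=\frac{z^k-z^{k+1}}{\eps q_k}.
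\]
The recursion for $v_k$ says precisely that
\[
\|z^k-z^{k+1}\|^2=\|x^k\|^2+v_k+v_{k+1}=\eps\ip{z(s_k)}{x^k}+\eps v_k=\eps\ip{z^k}{z^k-z^{k+1}} .
\]
Thus $\|d_k\|=1$, $\ip{z^k}{d_k}=q_k$ and $z^{k+1}=z^k-\eps q_kd_k$. The same display shows that $\sup_{k\ge k_0}|q_k/Q_k-1|\to0$ as $k_0\to\infty$.

\emph{Step 4: the greedy rule.} For $k_0$ large enough, we claim that $|\ip{z^j}{d_k}|<q_j$ for all distinct $j,k\ge k_0$. If $j=k+1$, the inner product is $(1-\eps)q_k$, which is less than $q_{k+1}$. If $j\notin\{k,k+1\}$, then \eqref{K} gives
\[
\frac{|\ip{z^j}{d_k}|}{q_j}=\frac{|\ip{z(s_j)}{x^k}|}{\eps q_kq_j}\le\frac{c_1}c\cdot\frac{Q_j}{q_j}\cdot\frac{s_{k+1}-s_k}{\eps q_k}.
\]
The last two factors tend to $1$ uniformly as $k_0\to\infty$, and $c_1<c$. This proves the claim.

Fix such a $k_0$, and let $f:=z^{k_0}$. For $j>k_0$, \eqref{K} gives $|\ip{z^j}f|=|K(s_j,s_{k_0})|=O(q_j)$. Choose $A>\|f\|$ such that $|\ip{z^j}f|<Aq_j$ for all $j\ge k_0$, and introduce the unit vectors
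\begin{equation}\label{pm}
d_\pm:=f/A\pm\sqrt{1-\|f\|^2/A^2}\;e_* .
\end{equation}
Then $f=\frac A2(d_++d_-)$ and $|\ip{z^j}{d_\pm}|<q_j$. Started from $f$ with the dictionary $\{d_+,d_-,d_{k_0},d_{k_0+1},\dots\}$, the algorithm therefore selects $d_{k_0},d_{k_0+1},\dots$ in order and without ties.

After $k\ge1$ steps, the squared residual is $\|z^{k_0+k}\|^2\ge s_{k_0+k}^{-2h}$, and the right side has order $k^{-\theta'}$. Each selected vector is used once. So the coefficients have $\ell_1$ norm $\eps\sum_{j=k_0}^{k_0+k-1}q_j$, which has order $k^{1/(2b)}=k^{(1-\theta')/2}$.

\emph{Step 5: a finite dataset.} Keep only $d_\pm$ and the first $k$ selected vectors. Embed their span isometrically into the mean-zero subspace of $\R^{k+3}$. Take their images as the columns of $\bX$, and the image of $f/\|f\|$ as $\by$. Then $\bX\bls=\by$ and $\delta\le A/\|f\|$, and the first $k$ iterations are unchanged up to scaling. \qed

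\subsubsection{Proof of Corollary \ref{hilbert}}

The second claim follows from Step 4 above. For the first, fix $k$ and $f\ne0$, and let $A:=\|f\|_{\mathcal A}\ge\|f\|$. Form a finite dictionary from the elements selected in the first $k$ steps and the two vectors \eqref{pm}, where $e_*$ is a new orthogonal direction. For $j\le k$,
\[
|\ip{f_j}{d_\pm}|=|\ip{f_j}{f/A}|\le\sup_{d\in\mathcal D}|\ip{f_j}d| .
\]
So the first $k$ steps are also a valid run for the finite dictionary. Embedding it as in Step 5 gives a dataset with $\|\bX\bls\|_2=\|f\|$ and $\nu\le A^2/\|f\|^2$. Now apply the last sentence of Theorem \ref{upper} with $\eta=\eps$. \qed

\subsection{Additional Details for Section \ref{s3}}

\subsubsection{Proof of Proposition \ref{cert}}

Let $\rho\in\mathcal P_h$ with $c:=c_h(\rho)<\infty$. By \eqref{Lambda}, $(e^{-hu}\rho(u))'\ge-ce^u$ almost everywhere. Hence
\begin{equation}\label{near}
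\rho(\sigma)\ge e^{h\sigma}-c\,e^{h\sigma}(e^\sigma-1).
\end{equation}
Applying \eqref{Lambda} at $-u$ and using that $\rho$ is even gives $(e^{hu}\rho(u))'\ge-ce^{-u}$. So $ce^{-u}-e^{hu}\rho(u)$ is nonincreasing. It tends to $0$ at $+\infty$, and is therefore nonnegative. At $u=0$ this gives $c\ge1$, which proves $\Lambda(h)\ge1$.

Multiplying by $e^{-hu}/u$, we see that $(ce^{-bu}-\rho(u))/u$ is nonincreasing on $(0,\infty)$. Comparing its values at $(mN-1)\sigma$ and $(mN+1)\sigma$ yields
\begin{equation}\label{far}
\sum_{m\ge1}\left[\frac{\rho((mN-1)\sigma)}{mN-1}-\frac{\rho((mN+1)\sigma)}{mN+1}\right]\le cS .
\end{equation}

Positive definiteness enters through the inequality
\begin{equation}\label{cot}
\sum_{m\in\mathbb Z}\frac{\rho((mN+1)\sigma)}{mN+1}\le\frac\pi N\cot\frac\pi N .
\end{equation}
To prove it, let $\alpha:=1/N$. The classical Fourier series of $e^{-i\alpha y}$ on $(0,2\pi)$ shows that, with symmetric summation,
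\[
\sum_{m\in\mathbb Z}\frac{\cos((m+\alpha)y)}{m+\alpha}=\frac{\pi\cos((2j+1)\pi\alpha)}{\sin\pi\alpha}
\qquad\text{for }2\pi j<y<2\pi(j+1),\ j\in\mathbb Z .
\]
An odd multiple of $\pi/N$ has distance at least $\pi/N$ from $2\pi\mathbb Z$. So the right side is at most $\pi\cot\pi\alpha$. At multiples of $2\pi$ the series converges to the average of two such values, and the same bound holds. The partial sums are uniformly bounded, because the expanded function has bounded variation. We may therefore put $y=N\sigma\omega$, integrate against the measure in Bochner's theorem, and divide by $N$. This gives \eqref{cot}.

The left side of \eqref{cot} is $\rho(\sigma)$ minus the left side of \eqref{far}. Thus $\rho(\sigma)\le\frac\pi N\cot\frac\pi N+cS$. Combining this with \eqref{near} and solving for $c$ proves \eqref{certeq}. \qed

\subsubsection{Proof of Proposition \ref{bohman}}

We use Bohman's function \cite{Bo},
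\[
V(x):=(1-|x|)\cos\pi x+\pi^{-1}\sin\pi|x|\quad\text{for }|x|\le1,\qquad V(x):=0\quad\text{for }|x|>1 .
\]
It is twice the autocorrelation of $\sin(\pi x)\mathbf 1_{[0,1]}(x)$, so it is positive definite. It is also log-concave, because a convolution of log-concave functions is log-concave \cite{Pr}. On $(0,1)$ it satisfies $V''+\pi^2V=2\pi\sin\pi x$. Integration by parts then gives
\begin{align*}
I&:=\int_0^1V(x)e^{-\tau x}dx=\frac\tau{\tau^2+\pi^2}+\frac{2\pi^2(1+e^{-\tau})}{(\tau^2+\pi^2)^2},\\
I'&:=\int_0^1V(x)\cosh(\tau x)\,dx=\frac{2\pi^2(1+\cosh\tau)}{(\tau^2+\pi^2)^2}.
\end{align*}
Take $\tau:=2.478$, so that $I=0.238248\ldots$ and $I'=0.539114\ldots$. Define $h=h_1$ by $\tau I=(h+1)/(2h+1)$. Then $2.266<h<2.267$ and $0<I'/I<2.263<h$. Set
\[
W(u):=b(2h+1)\,V(bu/\tau),\qquad\rho(u):=\frac1{2b}\int_\R e^{-b|u-v|}W(v)\,dv .
\]
The function $\rho$ is even and positive definite, as a convolution of two such functions. It is $C^2$, with $\rho''=b^2\rho-W$. The choice of $h$ gives $\int_0^\infty e^{-bs}W(s)\,ds=b$. Hence $\rho(0)=1$ and $\rho''(0)=-bh$. For $u\ge\tau/b$ we have $\rho(u)=(I'/I)e^{-bu}$, so $\rho\in\mathcal P_h$. We now show that $c_h(\rho)\le h$.

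Positive definiteness gives $|\rho|\le1$ and $|\rho''|\le-\rho''(0)=bh$. For $u\ge0$, therefore,
\[
|h\rho(u)-\rho'(u)|\le h+bhu\le he^{bu}.
\]
For negative arguments in \eqref{Lambda}, we need $|\phi|\le h$ on $[0,\infty)$, where $\phi(u):=e^{bu}(h\rho(u)+\rho'(u))$. Since $\rho'(u)+b\rho(u)=\int_0^\infty e^{-bs}W(u+s)\,ds$,
\[
e^{-bu}\phi'(u)=(2h+1)\int_0^\infty e^{-bs}W(u+s)\,ds-W(u).
\]
Log-concavity gives $W(u+s)W(0)\le W(u)W(s)$ for $u,s\ge0$. The integral is thus at most $bW(u)/W(0)=W(u)/(2h+1)$, and $\phi'\le0$. So $\phi$ decreases from $\phi(0)=h$ to its final value $-I'/I$, which exceeds $-h$. \qed

\subsubsection{Proof of Theorem \ref{values}}\label{valuesproof}

For part {\em (i)}, apply \eqref{certeq} with the parameters below. Written without brackets, $S$ is an alternating series with decreasing terms, so truncating it after a positive term gives an upper bound.
\begin{center}
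\begin{tabular}{ccccccc}
\toprule
$\eps$&$h$&$N$&$\sigma$&numerator&denominator&$2h/(2-\eps)$\\
\midrule
$0.1$&$1.62$&$5$&$0.12$&$>0.3497$&$<0.2050$&$<1.7053$\\
$0.01$&$2$&$13$&$0.05$&$>0.12471$&$<0.06202$&$<2.0101$\\
$0.001$&$2.15$&$42$&$0.015$&$>0.034641$&$<0.0161035$&$<2.15108$\\
\bottomrule
\end{tabular}
\end{center}
In each row the quotient exceeds the last column. Hence $h(\eps)\ge h$ and $\theta(\eps)\ge h/(h+1)$, which gives the three stated bounds.

In part {\em (ii)}, the limit exists by monotonicity. For the lower bound, put $\sigma:=2/(bN)$ in \eqref{certeq} and let $N\to\infty$. Then
\[
N^2S\to2T,\qquad T:=\sum_{m\ge1}e^{-2m}\Big(\frac1{m^2}+\frac2m\Big)<0.43105 .
\]
By Taylor expansion, the numerator of \eqref{certeq} minus $h$ times its denominator equals
\[
\frac1{N^2}\left(\frac{\pi^2}3-\frac{2h}{h+1}-2hT+o(1)\right).
\]
For $h=2.216$, the constant in parentheses exceeds $3.2898-1.3782-1.9105>0$. So $\Lambda(2.216)>2.216$. For all small $\eps$ we then have $h(\eps)\ge2.216$, and $\theta(\eps)\ge2.216/3.216>0.689$.

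For the upper bound, fix $\eps\in(0,1]$. By Proposition \ref{bohman}, $h_1$ satisfies \eqref{strict}. Appendix \ref{construction} therefore gives datasets with $\|\bX\bls\|_2=1$, bounded $\nu$, and squared prediction error at least a constant times $k^{-h_1/(h_1+1)}$. On the other hand, \eqref{rate} with $\eta=\eps$ applies to these datasets for every $h\ge1/2$ with $(2-\eps)\Lambda(h)\ge2h$. Letting $k\to\infty$ forces $h\le h_1$. Thus $h(\eps)\le h_1<2.267$, and $\theta(\eps)<2.267/3.267<0.694$. \qed

\end{document}
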